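# Optimal Tracking Orders for Time-Varying Constrained Optimization, With and Without Strong Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately a time-varying constrained problem can be tracked with one gradient evaluation per sampling period $h$, when the cost has $p$ bounded derivatives in time. For convex costs, the best dimension-free bound on the optimality gap is $\Theta(h^{2p/(2p+1)})$. This improves on the known $O(h^{2/3})$ for every $p\ge2$, even though the minimizer may jump. For nonconvex costs, the best dimension-free bound on the stationarity residual is $\Theta(h^{p/(2p+1)})$. Both results are sharp in all problem constants, and the lower bounds cover randomized algorithms. For smooth strongly convex costs on compact convex semialgebraic sets, the same budget tracks the minimizer to $O(h^{p-\theta})$ for every $\theta>0$, through arbitrary changes of the active set, and the exponent $p$ cannot be exceeded. The upper bounds are global and hold at every sampling time after a short start-up. They all come from one strategy, which predicts and corrects a block of future decisions at once.

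## I. Introduction

We study the problem
$$
\varphi(t):=\min_{x\in X} f(x;t),\qquad t\ge0, \tag{1}
$$
where $X\subset\mathbb R^n$ is compact and convex and $f$ is smooth. Such problems arise in control, signal processing and power systems [2]. The cost is sampled at times $t_k=kh$, and a decision $x_k\in X$ is due at each of them. Little computation fits into one period. The central question is therefore how small the error can be made, as a function of $h$, at a *fixed* cost per sample.

Prediction-correction methods [3] exploit the smoothness of $f$ in time. For constrained strongly convex problems, Simonetto and Dall'Anese [1] obtained the error $O(h^2\varrho_{\rm C}^C)+O(h\varrho_{\rm P}^P\varrho_{\rm C}^C)$ with $P$ prediction and $C$ correction steps, where $\varrho_{\rm P},\varrho_{\rm C}<1$. For fixed $P$ and $C$ this is still of first order, as is the bound for extrapolated costs in [5]. Higher orders are known when linearized problems are solved exactly at every sample [4]. They are also known when the optimal trajectory is smooth [6], which generally fails when the active set changes.

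Less is known without strong convexity. For convex costs that are Lipschitz in time, Kamijima, Marumo and Takeda [7] showed that the running projected gradient method has a worst-case gap of order $h^{1/2}$, and that acceleration gives $O(h^{2/3})$. For general nonconvex costs without constraints, the gradient norm is $O(h^{1/2})$ on average over time [6], [8]. The better bound in [8] needs $|\partial_tf|$ to be dominated by $\|\nabla f\|$. The lower bound of Madden, Becker and Dall'Anese [9] concerns strongly convex costs.

This paper makes the following contributions.

*(i)* For convex costs we obtain a gap of $O(h^{2p/(2p+1)})$. For nonconvex costs we obtain a residual of $O(h^{p/(2p+1)})$. Both bounds hold at individual sampling times.

*(ii)* We prove matching lower bounds for all algorithms that make a bounded number of queries per period. In particular, the method of [7] is optimal for $p=1$.

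*(iii)* For strongly convex costs on semialgebraic sets we remove the first-order term of [1]. One gradient and two projections per sample give the error $O(h^{p-\theta})$, without strict complementarity or any constraint qualification.

The algorithms combine extrapolation of the cost, as in [5], with computations spread over many periods, as in the long-step method of [9]. The count of subproblems in the convex case adapts the $O(\varepsilon^{-1/2})$ path approximation of Giesen et al. [10]. Other borrowed tools are credited where they are used.

**Organization.** Section II describes the algorithms, Section III states the results, and Section IV concludes. The proofs are in the appendices.

**Notation.** Norms are Euclidean or induced, $\nabla$ is the gradient in $x$, and $\mathbb P_X$ is the projection onto $X$. With $L$ a Lipschitz constant of the gradient, we write
$$
\mathrm{gap}(x;t)=f(x;t)-\varphi(t),\qquad 
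\mathrm{res}(x;t)=L\big\|x-\mathbb P_X[x-\nabla f(x;t)/L]\big\|.
$$

## II. Look-Ahead Prediction-Correction Strategy

At time $t_k$ the algorithm first announces $x_k$. It then observes $f(y;t_k)$ and $\nabla f(y;t_k)$ at one point $y\in X$ of its choice. It may project onto $X$ twice per period. Past costs and Hessians are not available.

Let $D$ bound the diameter of $X$, and let $\sigma_j>0$ bound $\|\partial_t^j\nabla f\|$ for $j\in\{1,p\}$. Put $T=(LD/\sigma_p)^{1/p}$. In this section we measure $x$, $f$ and $t$ in units of $D$, $LD^2$ and $T$. Then $L=D=\sigma_p=1$, and we write $\sigma$ for the rescaled $\sigma_1$. Note that $\sigma=1$ when $p=1$.

### A. Prediction

Group the samples into blocks of $W$, and set
$$
w=Wh,\qquad \varepsilon=w^p .
$$
During each block we compute the decisions for the next one, whose closed time interval is denoted by $J$.

To predict the cost at $y\in X$ and $s\in J$, query the same point $y$ at $p$ consecutive samples. Interpolate the answers by polynomials in $t$ of degree $p-1$, and evaluate these at $s$. Call the results $\hat f(y;s)$ and $\hat g(y;s)$. Their errors are at most $2\varepsilon$ (Appendix A). We treat them as inexact information about the true future cost, so the extrapolated function need not be convex.

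### B. Correction

The decisions for $J$ are corrected before they are due, using only predicted information. There is one routine for each class of costs.

**Routine C (convex costs).** For $s\in J$, the procedure $\mathrm{Solve}(s)$ starts from any $u_0=z_0\in X$. With $\alpha_i=2/(i+2)$, it performs $M=\lceil\sqrt{2/\varepsilon}\rceil$ accelerated steps [11],
$$
\begin{aligned}
y_i&=(1-\alpha_i)u_i+\alpha_iz_i,\\
z_{i+1}&=\mathbb P_X\big[z_i-\tfrac{i+1}{2}\,\hat g(y_i;s)\big],\\
u_{i+1}&=(1-\alpha_i)u_i+\alpha_iz_{i+1},
\end{aligned}
$$
and returns $u_M$.

If $p=1$, call $\mathrm{Solve}$ at the left end of $J$ and use the result throughout $J$. If $p\ge2$, split $J$ into $K_0=\lceil2p\sqrt{\sigma w/\varepsilon}\rceil$ equal intervals. For each interval $[a,b]$, compute $u=\mathrm{Solve}(a)$ and $u'=\mathrm{Solve}(b)$. If
$$
\hat f(u;b)-\hat f(u';b)\le12\varepsilon, \tag{2}
$$
use $u$ at all sampling times in $[a,b)$. Otherwise treat both halves of $[a,b]$ in the same way.

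**Routine N (nonconvex costs).** Split $J$ into $\lceil\sigma w/\varepsilon\rceil$ equal intervals and visit them in order, starting from any $u\in X$. On $[a,b]$, compute $u^+=\mathbb P_X[u-\hat g(u;a)]$. If $\|u^+-u\|>8\varepsilon$, replace $u$ by $u^+$ and repeat. Otherwise use $u$ at all sampling times in $[a,b)$ and carry it to the next interval.

**Routine S (strongly convex costs).** Let $m$ be the modulus of strong convexity and fix $\theta\in(0,1)$. Let $W$ be the least power of two with $W\ge h^{-\theta/(2p)}$. Put $\eta=h^{p-\theta}$ and $r=\lceil4p^2/\theta\rceil$. The procedure $\mathrm{Descend}(s)$ performs $\lceil m^{-1}\log(1/\varepsilon)\rceil$ steps $u\leftarrow\mathbb P_X[u-\hat g(u;s)]$ from any point of $X$. Starting with $J$, an interval $[a,b]$ is processed as follows.

1. If $b-a=h$, use $\mathrm{Descend}(a)$ as the decision at $a$ and return.
2. At the nodes $s_j=a+j(b-a)/(pr)$, $0\le j\le pr$, compute $u_j=\mathrm{Descend}(s_j)$ and $g_j=\hat g(u_j;s_j)$. Let $\bar u$ be the polynomial of degree at most $r$ that interpolates $u_0,u_p,\dots,u_{pr}$. Let $\bar g$ be the polynomial of degree at most $pr$ that interpolates all the $g_j$.
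3. If $\|\bar u(s_j)-u_j\|\le\eta$ for all $j$, scan the sampling times $t_k\in[a,b)$ that have no decision yet. At each one compute $z=\mathbb P_X[\bar u(t_k)-\bar g(t_k)]$. If $\|z-\bar u(t_k)\|\le\eta$, set $x_k=z$. Otherwise stop the scan.
4. If some sampling time in $[a,b)$ still has no decision, process both halves.

### C. Complete Algorithm

> **Algorithm 1: Look-Ahead Prediction-Correction (LAPC)**
>
> **Require:** $x_0\in X$, a block length $W$, and one of the routines C, N, S.
>
> Set $x_k=x_0$ for $k<W$. For $i=0,1,2,\dots$, during the periods $iW\le k<(i+1)W$:
> 1. Announce the stored decisions $x_k$.
> 2. Run the routine on $J=[(i+1)w,(i+2)w]$, serving each request for a prediction from the next $p$ samples.
> 3. Store the resulting decisions for the next block.

A prediction takes $p$ periods, and $j$ consecutive projections take $\lceil j/2\rceil$. Hence a routine that uses $Q$ predictions and $Q'$ projections finishes in time if
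$$
(p+1)Q+Q'/2+1\le W. \tag{3}
$$
For fixed $p$ and $\theta$, the remaining arithmetic is $O(n)$ per sample and the memory is $O(nW)$.

## III. Convergence Analysis

All results use the first assumption below. The second is needed only for Theorem 4.

**Assumption 1.** *The set $X$ is compact and convex with diameter at most $D$, and $\nabla f(\cdot;t)$ is $L$-Lipschitz on $X$. Both $f$ and $\nabla f$ are $p\ge1$ times continuously differentiable in $t$, and for all $x\in X$ and $t\ge0$,*
$$
\|\partial_t^j\nabla f(x;t)\|\le\sigma_j,\qquad|\partial_t^jf(x;t)|\le D\sigma_j,\qquad j\in\{1,p\}.
$$

**Assumption 2.** *We have $p\ge2$, the set $X$ is semialgebraic, and $mI\preceq\nabla^2f\preceq LI$ on $X\times\mathbb R_+$ with $m>0$. The map $\nabla f$ is $C^p$ jointly in $(x,t)$, and its derivatives of orders $1,\dots,p$ are bounded by $B$ on $X\times\mathbb R_+$.*

The bounds on function values are a normalization. They follow from the gradient bounds after subtracting $f(x_0;t)$ from the cost, which takes one more function value per sample. Semialgebraic sets include polytopes, balls, spectrahedra and their projections.

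Define
$$
E_{\rm c}(h)=LD^2\Big(\frac{\sigma_1h^2}{LDT}\Big)^{\frac p{2p+1}},\qquad
E_{\rm n}(h)=LD\Big(\frac hT\Big)^{\frac p{2p+1}} .
$$

### A. Convex costs: global $O(h^{2p/(2p+1)})$ convergence

**Theorem 1.** *Let Assumption 1 hold and let $f(\cdot;t)$ be convex. There are constants $A,C$ depending only on $p$, and $\bar h>0$ depending only on $p,L,D,\sigma_1,\sigma_p$, with the following property. For $h\le\bar h$, LAPC with Routine C and*
$$
W=\Big\lceil A\,\frac Th\Big(\frac{\sigma_1h^2}{LDT}\Big)^{\frac1{2p+1}}\Big\rceil
$$
*finishes every block in time, and*
$$
\mathrm{gap}(x_k;t_k)\le C\,E_{\rm c}(h)\qquad\text{for all }k\ge W .
$$

*Proof:* See Appendix B. ∎

Two time derivatives, as assumed in [1], already give $O(h^{4/5})$. The exponent comes from the following balance. A look-ahead of $w$ permits the accuracy $\varepsilon=w^p$. About $\sqrt{w/\varepsilon}$ static problems cover a block, and each takes about $\varepsilon^{-1/2}$ gradients. The product must fit into $w/h$ periods.

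### B. Nonconvex costs: global $O(h^{p/(2p+1)})$ convergence

**Theorem 2.** *Let Assumption 1 hold. There are $A,C,\bar h$, with the same dependencies as in Theorem 1, such that for $h\le\bar h$, LAPC with Routine N and $W=\lceil A(T/h)^{2p/(2p+1)}\rceil$ finishes every block in time, and*
$$
\mathrm{res}(x_k;t_k)\le C\,E_{\rm n}(h)\qquad\text{for all }k\ge W .
$$

*Proof:* See Appendix B. ∎

The bound also holds at the moments when a tracked local minimizer disappears, because the descent to another stationary point is carried out in advance.

### C. Matching lower bounds

We prove the lower bounds for a larger class of methods. An *$N$-query algorithm* may be randomized, knows $X$, and has unlimited computation. In period $k$ it makes $N$ adaptive queries $(y,s)$ with $y\in X$ and $s\le t_k$. Each answer contains the value of $f$ and all derivatives of $f$ that exist at $(y,s)$. The algorithm may choose $x_k\in X$ after these queries.

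**Theorem 3.** *Fix $p,N,L,D,\sigma_1,\sigma_p$. There is $c>0$, depending only on $p$, such that the following holds for all sufficiently small $h$. Let $X$ be a Euclidean ball of diameter $D$ in a suitable dimension, which is at most polynomial in $1/h$. Then for every $N$-query algorithm:*

*a) there is a cost satisfying Assumption 1, convex in $x$, such that almost surely*
$$
\limsup_{k\to\infty}\ \mathrm{gap}(x_k;t_k)\ge c\,E_{\rm c}(h/N);
$$

*b) there is a $C^\infty$ cost satisfying Assumption 1 such that almost surely*
$$
\limsup_{k\to\infty}\ \mathrm{res}(x_k;t_k)\ge c\,E_{\rm n}(h/N).
$$

*Proof:* See Appendix C. ∎

Thus Theorems 1 and 2 are the best dimension-free guarantees, up to factors depending only on $p$. For $p=1$ and $\delta=D\sigma_1h$, the bound in a) is $c(LD^2\delta^2/N^2)^{1/3}$, which matches the upper bound of [7]. Part b) shows that, for any finite $p$, the order $h^{1/2}$ cannot be guaranteed at every sampling time.

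### D. Strongly convex costs: global $O(h^{p-\theta})$ convergence

**Theorem 4.** *Let Assumptions 1 and 2 hold, let $x^*(t)$ be the minimizer in (1), and let $\theta\in(0,1)$. There are $C$ and $\bar h>0$ such that for $h\le\bar h$, LAPC with Routine S finishes every block in time, and*
$$
\|x_k-x^*(t_k)\|\le C\,h^{p-\theta}\qquad\text{for all }k\ge W .
$$
*The constant $C$ depends only on $\theta$ and the constants in the assumptions. The threshold $\bar h$ depends on these and on $X$.*

*Proof:* See Appendix D. ∎

For data with bounded derivatives of all orders, every order of accuracy is therefore available at a fixed cost per sample, even though $x^*(t)$ may have kinks.

The exponent cannot exceed $p$ when $x_k$ is announced before $f(\cdot;t_k)$ is observed. To see this, let $X$ contain a segment with midpoint $\bar x$ and unit direction $v$. Take $f=\frac m2\|x-\bar x-a(t)v\|^2$ with $a(t)=ch^p\sum_k\pm\chi(t/h-k)$, where $\chi$ is smooth, supported in $(-\frac12,\frac12)$, and $\chi(0)=1$. For small $c$ the assumptions hold uniformly in $h\le1$. The $k$-th sign is unknown when $x_k$ is chosen, and one of its two values gives an error of at least $ch^p$.

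## IV. Conclusions

With one gradient per sample, the optimal dimension-free tracking orders are $2p/(2p+1)$ for convex costs and $p/(2p+1)$ for nonconvex costs. For smooth strongly convex costs on a fixed semialgebraic set, every order below $p$ is attained.

The results assume exact evaluations, since extrapolation can amplify noise by a factor of order $W^{p-1}$. The threshold $\bar h$ in Theorem 4 is not explicit and may be very small. The costs in Theorem 3a) have Lipschitz gradients but discontinuous Hessians. Whether more smoothness in $x$ improves the convex exponent remains open.

## Appendix A. Preliminaries

Appendices A, B and D use the units of Section II.

**Proposition 1.** *For $y\in X$ and $s\in J$,*
$$
|\hat f(y;s)-f(y;s)|\le2\varepsilon,\qquad\|\hat g(y;s)-\nabla f(y;s)\|\le2\varepsilon .
$$

*Proof:* Each node is within $2w$ of $s$. Apply the Lagrange remainder formula to $f(y;\cdot)$, and to $\langle v,\nabla f(y;\cdot)\rangle$ for each unit vector $v$. The error is at most $(2w)^p/p!\le2\varepsilon$. ∎

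On a bounded set, gradient errors need not accumulate under acceleration, as observed by d'Aspremont [12]. We prove the version that we need.

**Proposition 2.** *If $f(\cdot;s)$ is convex, then $\mathrm{gap}(\mathrm{Solve}(s);s)\le3\varepsilon$.*

*Proof:* Let $x^*$ minimize $f(\cdot;s)$ on $X$, and let $l_i$ be the linearization of $f(\cdot;s)$ at $y_i$. Put $\gamma_i=2/(i+1)\ge\alpha_i$ and $\rho_i=\|z_i-x^*\|^2$. Smoothness and convexity give
$$
f(u_{i+1};s)\le(1-\alpha_i)f(u_i;s)+\alpha_i\Big[l_i(z_{i+1})+\frac{\gamma_i}2\|z_{i+1}-z_i\|^2\Big].
$$
The point $z_{i+1}$ minimizes $\langle\hat g(y_i;s),z\rangle+\frac{\gamma_i}2\|z-z_i\|^2$ over $X$. By the strong convexity of this function and Proposition 1, the bracket is at most $l_i(x^*)+2\varepsilon+\frac{\gamma_i}2(\rho_i-\rho_{i+1})$. Also $l_i(x^*)\le\varphi(s)$. With $\delta_i=\mathrm{gap}(u_i;s)-2\varepsilon$, we obtain
$$
(i+1)(i+2)\delta_{i+1}\le i(i+1)\delta_i+2(\rho_i-\rho_{i+1}).
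$$
Summing gives $\delta_M\le2/M^2\le\varepsilon$. ∎

## Appendix B. Proof of Theorems 1 and 2

In both theorems $w\to0$ and $W\to\infty$ as $h\to0$. We may thus assume $\varepsilon\le\sigma w\le1$. Both routines have $Q'\le Q$.

### A. Convex costs

If $p=1$, the gap on $J$ is at most $3\varepsilon+2\sigma w=5\varepsilon$, and $Q=M$. Now let $p\ge2$.

**Curvature in time.** We claim that
$$
|\partial_t^2f|\le S:=4p^2\sigma/w .
$$
For $p=2$ this follows from $w\le\sigma$. For $p\ge3$, let $\pi$ be the Taylor polynomial of degree $p-2$ of $\partial_tf(x;\cdot)$ at $t$. On $[t,t+w]$ we have $|\pi|\le\sigma+w^{p-1}\le2\sigma$. Markov's inequality for polynomials gives $|\pi'(t)|\le4(p-2)^2\sigma/w$, which proves the claim.

By the choice of $K_0$, every interval examined has a length $\ell$ with $S\ell^2\le\varepsilon$.

**Accepted intervals.** If (2) holds, Propositions 1 and 2 give $\mathrm{gap}(u;a)\le3\varepsilon$ and $\mathrm{gap}(u;b)\le19\varepsilon$. For each $y\in X$, the function $f(u;\cdot)-f(y;\cdot)$ is then at most $19\varepsilon$ at both ends, and its second derivative is at least $-2S$. Hence on $[a,b]$,
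$$
\mathrm{gap}(u;t)\le19\varepsilon+S\ell^2/4\le20\varepsilon .
$$

**Rejected intervals.** Fix $\ell=w/(2^iK_0)$, and let $\Delta$ denote the central second difference with step $\ell$. Put $d(a)=S\ell^2-\Delta\varphi(a)$. If $x$ minimizes $f(\cdot;a)$, then $\Delta\varphi(a)\le\Delta f(x;\cdot)(a)\le S\ell^2$. Thus $d(a)\ge0$.

If (2) fails on $[a,a+\ell]$, then $\mathrm{gap}(u;a+\ell)>8\varepsilon$. We also have $\mathrm{gap}(u;a)\le3\varepsilon$ and $\mathrm{gap}(u;a-\ell)\ge0$. Therefore
$$
2\varepsilon<\Delta\,\mathrm{gap}(u;\cdot)(a)\le d(a).
$$
Sum $d(a)$ over the $w/\ell$ left endpoints of the uniform partition of $J$. The second differences telescope and $\varphi$ is $\sigma$-Lipschitz, so
$$
\sum_ad(a)\le Sw\ell+2\sigma\ell\le8p^2\sigma\ell .
$$
Consequently at most $4p^2\sigma\ell/\varepsilon\le2^{-i}K_0$ intervals of this length are rejected. In total, at most $2K_0$ intervals are rejected and at most $5K_0$ are examined.

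**Running time.** Each interval takes $2M+2$ predictions. For every $p\ge1$ we thus have $Q=O(\sqrt{\sigma w}/\varepsilon)$, with a constant depending only on $p$. Condition (3) holds once $w^{2p+1}/(\sigma h^2)$ exceeds such a constant, which a large $A$ ensures. The gap is then at most $20w^p=O((\sigma h^2)^{p/(2p+1)})$. ∎

### B. Nonconvex costs

The projection is nonexpansive. Hence a point used on $[a,b)$ satisfies there
$$
\mathrm{res}(u;t)\le8\varepsilon+2\varepsilon+\sigma(b-a)\le11\varepsilon .
$$

It remains to count the moves from $u$ to $u^+$. Let $d=u^+-u$, and let $x^*$ be a global minimizer at time $a$. Since $u^+$ minimizes $\langle\hat g(u;a),z-u\rangle+\frac12\|z-u\|^2$ over $X$, smoothness gives
$$
f(u^+;a)\le f(u;a)+\langle\nabla f(u;a),x^*-u\rangle+\tfrac12\|x^*-u\|^2+2\varepsilon\le\varphi(a)+1+2\varepsilon .
$$
So the gap is at most $1+2\varepsilon$ after the first move.

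Every move has $\langle\hat g(u;a),d\rangle\le-\|d\|^2$ and $\|d\|>8\varepsilon$. It therefore lowers the cost by at least $\frac12\|d\|^2-2\varepsilon\|d\|\ge16\varepsilon^2$. Passing from one interval to the next raises the gap by at most $2\sigma w$ in total. For small $h$ it follows that
$$
Q\le\lceil\sigma w/\varepsilon\rceil+1+\frac{1+2\varepsilon+2\sigma w}{16\varepsilon^2}\le\varepsilon^{-2}.
$$
Condition (3) holds once $w^{2p+1}\ge(p+3)h$. The residual is at most $11w^p=O(h^{p/(2p+1)})$. ∎

## Appendix C. Proof of Theorem 3

Rescale so that $L=\sigma_p=1$ and $X=\{\|x\|\le2\}$. Write $\sigma=\sigma_1$ and $h_N=h/N$. Up to factors depending only on $p$, the required bounds are $(\sigma h_N^2)^{p/(2p+1)}$ and $h_N^{p/(2p+1)}$. The symbols $w,\varepsilon,M,d$ are chosen anew below.

We use smoothed maxima of affine functions [13], random hidden directions [14], and the nonconvex chain of [15]. Two further devices are needed. A hidden vector, which we call the key, prevents the algorithm from working in advance. In the convex case, many chains are also coupled so that a query advances at most two of them.

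### A. Episodes and hidden vectors

The cost is a concatenation of independent random *episodes*. Each has a local time $t\in[-2\Lambda,2\Lambda]$. Here $\Lambda$ is the least multiple of $h$ above a large constant $\Lambda_0(p,\sigma)$.

Fix smooth functions $\beta,\psi:\mathbb R\to[0,1]$. The function $\beta$ is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. The function $\psi$ is supported in $(0,3)$ and equals $1$ on $[1,2]$. Each episode will vanish near its ends, so the episodes join smoothly.

An episode depends on $H$ independent *hidden vectors*. Each is supported on its own group of $d$ coordinates, where it has independent uniform entries $\pm d^{-1/2}$. The hidden vectors are thus orthonormal. For a set $R$ of their indices, let $f^R$ be the cost obtained by deleting every term or affine piece that involves a hidden vector with index outside $R$.

Count each decision $x_k$ as an additional query with an empty answer, and let $Q$ be the number of queries in an episode. Say that sets $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_j$ *explain* the first $j$ answers if, for each $i\le j$, the $i$-th answer is the one given by $f^{R_i}$. We then call the vectors indexed by $R_j$ *released*. Queries about earlier episodes are explained by any set.

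**Proposition 3.** *Let $\lambda>0$ and $d\ge8\lambda^{-2}\log\big(4QH(Q+1)^H\big)$. Condition on the earlier episodes and on the random seed of the algorithm. With probability at least $1/2$, the following holds. Whenever $R_1,\dots,R_j$ explain the first $j$ answers, the next query point $y$ satisfies*
$$
|\langle v,y\rangle|\le\lambda\quad\text{for every unreleased }v. \tag{4}
$$

*Proof:* There are at most $(Q+1)^H$ increasing sequences $R_1,\dots,R_Q$. Fix one, and run the algorithm with its $i$-th answer taken from $f^{R_i}$. If the algorithm is undefined on these answers, let it query the origin.

In this run, the $(j+1)$-th point depends only on the vectors indexed by $R_j$, and it has norm at most $2$. By Hoeffding's inequality, (4) fails for a given unreleased $v$ with probability at most $2e^{-d\lambda^2/8}$. Take a union bound over all sequences, all $j$ and all $v$. If a sequence explains the first $j$ true answers, the simulated run and the true run have the same next query. ∎

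We show below that on this event some decision in the episode has a large error. Almost surely this happens in infinitely many episodes. By Fubini's theorem, some fixed sequence of episodes then has the property claimed in Theorem 3. The quantities $Q$, $H$ and $1/\lambda$ will be polynomial in $1/h$, and hence so is the dimension.

### B. Case a)

**Construction.** Let $K\ge1$ be an integer and $M$ a multiple of $5N$, both fixed below. Put
$$
\varepsilon=\frac1{16M^2},\qquad\lambda=\varepsilon\sqrt M,\qquad w=\frac{KMh_N}5 .
$$
Then $M\lambda^2=\varepsilon/16$, and $w/K$ is a multiple of $h$.

The hidden vectors are the key $e$ and vectors $v_{ij}$ for $1\le i\le K$ and $1\le j\le M$. Let $b$ be the unit vector of one further coordinate. Define the affine *pieces*
$$
\begin{aligned}
q_i(x)&=\varepsilon\big(2iK\langle b,x\rangle-i^2\big),\\
a_{ij}(x)&=q_i(x)+\varepsilon\big(2\langle e,x\rangle-1\big)+\lambda\big(\langle v_{ij},x\rangle-4j\lambda\big).
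\end{aligned}
$$
Let $\Phi$ be the maximum of all the $q_i$ and $a_{ij}$. Its Moreau envelope
$$
g(x)=\min_{x'\in\mathbb R^n}\Big\{\Phi(x')+\tfrac12\|x-x'\|^2\Big\} \tag{5}
$$
is convex and has a $1$-Lipschitz gradient. The episode is
$$
f(x;t)=\beta(t/\Lambda)\Big[g(x)-2\varepsilon K^2(t/w-1)\langle b,x\rangle\Big]-2\varepsilon\psi(t/w)\langle e,x\rangle .
$$
It is convex in $x$, with a $1$-Lipschitz gradient.

**Choice of parameters.** Suppose that $\varepsilon K^2\le1/16$ and $2w\le\Lambda$. Then $g$ and $\nabla g$ are bounded on $X$ by an absolute constant. For $j\in\{1,p\}$, the $j$-th time derivatives of $f$ and $\nabla f$ are therefore at most
$$
C_p\big(\Lambda^{-j}+\varepsilon K^2w^{-1}\Lambda^{1-j}+\varepsilon w^{-j}\big).
$$
Hence Assumption 1 holds for large $\Lambda_0$, provided that
$$
\varepsilon K^2\le c_0\sigma w,\qquad\varepsilon\le c_0w^p \tag{6}
$$
for a small constant $c_0=c_0(p)$.

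Let $M$ be the least multiple of $5N$ above $A(\sigma h_N^2)^{-p/(4p+2)}$, and let $K=\lfloor c_0\sigma M^3h_N\rfloor$. The first condition in (6) is then immediate. The product $\sigma M^3h_N$ tends to infinity as $h\to0$ if $p\ge2$, and it is at least $A^3$ if $p=1$. For large $A=A(p)$ and small $h$ we thus have $K\ge1$ and $w\ge c_0\sigma M^4h_N^2/10$. This gives
$$
w^p/\varepsilon\ge16(c_0/10)^pA^{4p+2}\ge1/c_0,
$$
which is the second condition.

Moreover $w=O((\sigma h_N^2)^{1/(2p+1)})\to0$, so both suppositions hold for small $h$. Finally, $\varepsilon$ is of order $(\sigma h_N^2)^{p/(2p+1)}$.

**Information in a query.** Let $x$ satisfy (4), and let $x'$ be the minimizer in (5). Call a piece *active* if it attains $\Phi(x')$. Then $x-x'$ is a convex combination of the gradients of the active pieces. The minimizer depends continuously on $x$, so deleting inactive pieces does not change $g$ near $x$. The form of $x-x'$ also gives
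$$
-2\lambda\le\langle v_{ij},x'\rangle\le\lambda\quad\text{for unreleased }v_{ij}, \tag{7}
$$
and $\langle e,x'\rangle\le\lambda$ if $e$ is unreleased.

We now build explaining sets by induction, so that Proposition 3 supplies (4) at each step. While $t_k\le0$, release nothing. Then
$$
a_{ij}(x')-q_i(x')\le\varepsilon(2\lambda-1)-3\lambda^2<0,
$$
and the term containing $\psi$ vanishes near the query. Hence the empty set explains the answer.

Once $t_k>0$, release $e$. For each $i$, the vectors $v_{i1},v_{i2},\dots$ will be released in order. Let $j_i$ be the first unreleased index, if there is one. By (7), for $j>j_i$,
$$
a_{ij}(x')-a_{ij_i}(x')\le3\lambda^2-4\lambda^2<0 .
$$
Among the pieces with unreleased vectors, only the $a_{ij_i}$ can therefore be active.

By (7) again, $a_{ij_i}(x')$ is the sum of $q_i(x')$, a term independent of $i$, and a number in $[-(4M+2)\lambda^2,0]\subset(-\varepsilon,0]$. Since $q_i(x')$ is a quadratic in $i$ with leading coefficient $-\varepsilon$, any $i_1<i_2<i_3$ satisfy
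$$
q_{i_2}(x')\ge\min\{q_{i_1}(x'),q_{i_3}(x')\}+\varepsilon .
$$
So no three of the pieces $a_{ij_i}$ are active together. Releasing at most two more vectors explains the answer.

The periods with $0<t_k\le2w$ contain $2Nw/h=2KM/5$ queries other than decisions. These release at most $4KM/5$ of the $v_{ij}$. Hence some $v_{iM}$ remains unreleased through time $2w$. For this $i$, the decision $x$ at the sampling time $t=w(1+i/K)$ satisfies $|\langle v_{iM},x\rangle|\le\lambda$.

**The gap.** At this time $f(\cdot;t)=g-\langle\zeta,\cdot\rangle$, where $\zeta=2\varepsilon iKb+2\varepsilon e$. Since $\nabla a_{iM}=\zeta+\lambda v_{iM}$, definition (5) gives $g\ge a_{iM}-\frac12(\|\zeta\|^2+\lambda^2)$. Therefore
$$
f(x;t)+\tfrac12\|\zeta\|^2\ge-\varepsilon i^2-\varepsilon-(4M+\tfrac32)\lambda^2\ge-\varepsilon i^2-\tfrac32\varepsilon .
$$

For comparison, take $z=(i/K)b+e-M^{-1/2}\sum_jv_{ij}$. We have $q_l(z)=\varepsilon i^2-\varepsilon(i-l)^2$ and $\lambda M^{-1/2}=\varepsilon$, so every piece is at most $\varepsilon i^2$ at $z$. Also $\langle\zeta,z\rangle=2\varepsilon i^2+2\varepsilon$. The point $z+\zeta$ lies in $X$, because its norm is at most $\sqrt3+4\varepsilon K^2\le2$. Choosing $x'=z$ in (5) yields
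$$
f(z+\zeta;t)+\tfrac12\|\zeta\|^2\le\Phi(z)-\langle\zeta,z\rangle\le-\varepsilon i^2-2\varepsilon .
$$
Thus $\mathrm{gap}(x;t)\ge\varepsilon/2$. ∎

### C. Case b)

**Construction.** Let $U$ be smooth and nondecreasing, with $U=0$ on $(-\infty,1]$ and $U=1$ on $[2,\infty)$. Let $V(z)=5(2+\arctan z)$, and set
$$
\Gamma(y,z)=U(-y)V(-z)-U(y)V(z).
$$
This function and its first two derivatives are bounded, and it vanishes for $|y|\le1$. Both partial derivatives are nonpositive, and $\partial_z\Gamma\le-1$ when $|y|\ge2$ and $|z|\le2$.

Let $w$ be the least multiple of $h$ above $Ah_N^{1/(2p+1)}$. Put $M=Nw/h+1$, $\varepsilon=c_1/\sqrt M$ and $\lambda=\varepsilon/2$. The hidden vectors are $v_0,\dots,v_M$, with key $v_0$. Writing $z_j=\langle v_j,x\rangle/\varepsilon$, define
$$
f(x;t)=\kappa\varepsilon^2\Big[\beta(t/\Lambda)\sum_{j=1}^M\Gamma(z_{j-1},z_j)-\psi(t/w)z_0\Big].
$$
The Hessian of the sum with respect to $z$ is tridiagonal with bounded entries. A small absolute constant $\kappa\le1$ therefore makes $\nabla f$ $1$-Lipschitz. A small absolute constant $c_1$ gives $\|\nabla f\|\le\kappa/4$.

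For $j\in\{1,p\}$, the $j$-th time derivatives of $f$ and $\nabla f$ are at most $C_p(\Lambda^{-j}+\varepsilon w^{-j})$. We have $\varepsilon w^{-p}\le c_1A^{-p-1/2}$ and $w\to0$. Thus Assumption 1 holds for large $A=A(p)$, large $\Lambda_0$ and small $h$. The number $\varepsilon$ is of order $h_N^{p/(2p+1)}$.

**Information in a query.** By (4), $|z_j|\le1/2$ for each unreleased $v_j$. While $t_k\le0$, the cost vanishes near each query, and we release nothing. Then we release $v_0$. If $v_0,\dots,v_j$ are released, the cost near the next query involves only $v_0,\dots,v_{j+1}$, so one more vector explains the answer.

There are $M-1$ queries other than decisions in the periods with $0<t_k\le w$. Hence the decision $x$ at time $w$ has $|z_M|\le1/2$.

**The residual.** Let $j$ be the first index with $|z_j|<2$. Then $\langle\nabla f(x;w),v_j\rangle\le-\kappa\varepsilon$. This comes from the term containing $\psi$ if $j=0$, and from $\Gamma(z_{j-1},z_j)$ otherwise.

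Since $X$ is a ball, $\mathbb P_X[x-\nabla f]=(x-\nabla f)/(1+\nu)$ for some $0\le\nu\le\|\nabla f\|/2\le\kappa/8$. Taking the component along $v_j$ gives
$$
\mathrm{res}(x;w)=\frac{\|\nu x+\nabla f\|}{1+\nu}\ge\frac{\kappa\varepsilon-2\nu\varepsilon}{1+\nu}\ge\frac23\kappa\varepsilon .\qquad∎
$$

## Appendix D. Proof of Theorem 4

The parameters of Routine S satisfy
$$
\varepsilon=o(\eta),\qquad\eta\le w,\qquad\varepsilon^{-1/r}\le h^{-p/r}\le\sqrt W .
$$
All constants below are independent of $h$ and of the block. In Steps 1 and 2 they depend only on $p,\theta,m,\sigma,B$.

The map $x\mapsto\mathbb P_X[x-\nabla f(x;s)]$ is a $(1-m)$-contraction on $X$ with fixed point $x^*(s)$. It follows that $x^*$ is $(\sigma/m)$-Lipschitz. By Proposition 1, it also follows that
$$
\|\mathrm{Descend}(s)-x^*(s)\|\le3\varepsilon/m. \tag{8}
$$

Let $\bar t$ be the left end of $J$ and put $\bar x=x^*(\bar t)$. Let $F(x,t)$ be the Taylor polynomial of $\nabla f$ of total degree $p-1$ at $(\bar x,\bar t)$. Within distance $O(w)$ of this point, $F$ is $O(1)$-Lipschitz. Within the same distance, $F=\nabla f+O(\varepsilon)$ for $x\in X$ and $t\in J$.

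**Step 1: Interpolation error.** Consider an interval $[a,b]$ on which the interpolants are built, and put $\tau=\varepsilon+\max_j\|\bar u(s_j)-u_j\|$. Interpolation at a fixed number of equally spaced nodes is a bounded operator in the maximum norm, with a bound independent of the interval. In particular $\bar u(t)=\bar x+O(w)$ on $[a,b]$.

The polynomial $F(\bar u(t),t)$ has degree at most $pr$, and it differs from $\bar g$ by $O(\tau)$ at all $pr+1$ nodes. Hence
$$
\bar g(t)=F(\bar u(t),t)+O(\tau)\quad\text{on }[a,b]. \tag{9}
$$

**Step 2: Every decision is accurate.** Suppose that a scan sets $x_k=z$. Then $\tau=O(\eta)$, $z\in X$ and $\|z-\bar u(t_k)\|\le\eta$. By (9), $\bar g(t_k)=\nabla f(z;t_k)+O(\eta)$. Therefore
$$
\big\|z-\mathbb P_X[z-\nabla f(z;t_k)]\big\|=O(\eta),
$$
and the contraction property gives $\|z-x^*(t_k)\|=O(\eta)$. All other decisions satisfy (8).

**Step 3: The trajectory is nearly polynomial on most intervals.** The set $Y=X\cap\{\|x-\bar x\|\le\sigma w/m\}$ contains $x^*(t)$ for $t\in J$. On $Y\times J$ we have $\partial_xF=\nabla^2f+O(w^{p-1})$, so $F(\cdot,t)$ is strongly monotone on $Y$ for small $h$. There is thus a unique $\xi(t)\in Y$ with
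$$
\langle F(\xi(t),t),y-\xi(t)\rangle\ge0\quad\text{for all }y\in Y .
$$
Combining this with the optimality condition for $x^*(t)$ gives
$$
\|\xi(t)-x^*(t)\|\le m^{-1}\|F(\xi(t),t)-\nabla f(\xi(t);t)\|=O(\varepsilon).
$$

We use the following form of the monotonicity and uniform finiteness theorems [16, Chs. 3 and 7].

> For every semialgebraic family of real functions on intervals and every $r$, there is a number $n_0$ with the following property. After at most $n_0$ points are removed from the domain of any member, that member is $C^r$ on each remaining interval, and the absolute value of its $r$-th derivative is monotone there.

By quantifier elimination, the coordinates of $\xi$ belong to one semialgebraic family that depends only on $X$ and $p$. Its parameters are the coefficients of $F$, the center and radius defining $Y$, and the ends of $J$. Hence there is a set $Z\subset J$ of $O(1)$ points, including the ends of $J$, that serves for all coordinates $\xi_i$.

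The next estimate is a standard step in Yomdin–Gromov parametrization [17]. Let $\delta=\mathrm{dist}(t,Z)>0$. By monotonicity, $|\xi_i^{(r)}|\ge|\xi_i^{(r)}(t)|$ on an interval of length $\delta/2$ on one side of $t$. On that interval, the $r$-th difference of $\xi_i$ with step $\delta/(2r)$ equals $(\delta/(2r))^r$ times a value of $\xi_i^{(r)}$. This difference is at most $2^r$ in absolute value, since $X$ has diameter at most $1$. Thus
$$
|\xi_i^{(r)}(t)|\le(4r/\delta)^r .
$$

Call an interval of length $\ell$ *good* if its distance from $Z$ is at least $\ell\varepsilon^{-1/r}$. On a good interval, Taylor's theorem shows that $\xi$, and hence $x^*$, is within $O(\varepsilon)$ of a polynomial of degree less than $r$. Among the dyadic subintervals of $J$ of any given length, only $O(\varepsilon^{-1/r})=O(\sqrt W)$ are not good.

**Step 4: Running time.** On a good interval, (8) and the boundedness of interpolation give $\bar u=x^*+O(\varepsilon)$ and $\tau=O(\varepsilon)$. By (9), $\bar g(t)=\nabla f(x^*(t);t)+O(\varepsilon)$. Hence
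$$
\mathbb P_X[\bar u(t)-\bar g(t)]=x^*(t)+O(\varepsilon).
$$
Since $\varepsilon=o(\eta)$, all tests succeed for small $h$. A good interval is therefore never split.

There are $1+\log_2W$ possible lengths, so $O(\sqrt W\log W)$ intervals are processed. Each takes $O(\log(1/h))$ predictions and projections, apart from the successful scan steps. Those steps number at most $W$ in the whole block. Thus
$$
Q=O\big(\sqrt W\log^2(1/h)\big)=o(W),\qquad Q'\le W+o(W),
$$
and (3) holds for small $h$. Step 2 then gives the error bound $O(\eta)=O(h^{p-\theta})$. ∎
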